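# An exact solution of Jackiw–Teitelboim gravity on the disk at finite cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari proposed to define Jackiw–Teitelboim (JT) gravity at finite cutoff as a scaling limit of random immersed disks of constant curvature, weighted by their area. We compute this limit for a model of rectilinear disks, in zero and in negative curvature. In the flat case the renormalized area has the Gumbel law. In the hyperbolic case the partition function is

$$Z(t,g)=\frac g{2t}\int_{\mathbb R}\exp\big(2\pi r-tr^2-tg\,e^{2\pi r}\big)\,dr ,$$

where $t$ is the quantum boundary length and $g=e^{2\pi\Lambda}$ encodes the renormalized cosmological constant. The Schwarzian theory emerges as $\Lambda\to-\infty$. The proof identifies the row-by-row recursion for disks with a forced Benjamin–Ono equation, and solves it by a Bäcklund transformation.

## 1. Introduction

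### 1.1 The problem and previous results

Ferrari [F1, F2] formulates finite-cutoff JT gravity as a sum over disks immersed in the Euclidean or hyperbolic plane, with overlaps allowed and with weight $e^{-\Lambda\cdot\text{area}}$. Computing the partition function amounts to finding the distribution of the area at fixed boundary length. He made three predictions:

1. The flat theory exists down to a strictly negative critical value of $\Lambda$.
2. The hyperbolic theory exists for every $\Lambda$.
3. As $\Lambda\to-\infty$, the hyperbolic theory reduces to the Schwarzian theory, whose partition function was computed in [SW].

The known rigorous results concern zero curvature and $\Lambda=0$. Budd [Bu] enumerated rigid quadrangulations by perimeter, using [BE]; see also [Z]. He asked for the limit law of their area, and conjectured a limiting boundary curve built from a Brownian bridge and a Brownian excursion [Bu, Questions C and D]. Ang [An], using a companion paper, proved that Budd's rectilinear disks converge conformally to Ferrari's flat continuum surface. That convergence holds on compact sets away from the fluctuating boundary, so it does not control the area. Ang also reports concurrent work of Budd and Curien on metric scaling limits.

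In physics, Ferrari's theory has been computed to one loop in a semiclassical limit [CF]. Other finite-cutoff proposals use different definitions: unconstrained Brownian loops [KS, Y], self-avoiding loops [SY], or canonical quantization [IKTV, G+]. To my knowledge, no limit law for the area of immersed disks was known in either curvature.

### 1.2 The model

For $\gamma\ge0$, equip $\mathbb R^2$ with the metric $dy^2+e^{-2\gamma y}dx^2$, of curvature $-\gamma^2$. A *rectangle* is a coordinate rectangle, taken up to the isometries $(x,y)\mapsto(e^{\gamma a}x+b,\,y+a)$. If it has height $\ell$, its bottom is $e^{\gamma\ell}$ times as long as its top.

A *slit disk* of size $n\ge2$ is glued from $2n-3$ rectangles, indexed by the edges of a trivalent tree with $n$ leaves. The two ends of an edge correspond to the top and bottom of its rectangle. At each inner vertex, the horizontal side of one rectangle is cut into two intervals. These are glued isometrically, top to bottom, to the horizontal sides of the other two rectangles.

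The result is an immersed disk of curvature $-\gamma^2$, which may overlap itself. Its boundary has $n$ horizontal sides, called *caps*, and $2n-2$ vertical sides. It has $2n$ corners of angle $\pi/2$ and $n-2$ of angle $2\pi$. For $\gamma=0$ these are the rectilinear disks of [Bu, §1.3] with the horizontal sides at concave corners shrunk to points. They are also known as Mandelstam diagrams.

Root the disk at a cap. The heights of the rectangles and the lengths of the other $n-1$ caps are coordinates, and they define a Lebesgue measure, summed over combinatorial types. Let $L$ be the total length of the vertical sides, and let $|b_1|,\dots,|b_n|$ be the cap lengths. Set

$$d\mu_{n,\gamma}=e^{-L}\prod_{i=1}^n\frac{e^{-b_i^2/4}}{\sqrt{4\pi}}\;d\mathrm{Leb}.$$

The weight is a product over boundary sides. Its constants give the two directions the same diffusive scale $\sqrt{2n}$ (see Section 6). We write $A$ for the area of the disk.

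### 1.3 Results

Define $p_n$ by $\sum_{n\ge1}p_nz^n=1-\sqrt{1-z}$, so that $p_n=(4\pi n^3)^{-1/2}(1+O(1/n))$. Put

$$c_*=\exp\sum_{k\ge1}\Big(2\sqrt{\pi k}\,p_k-\frac1k\Big).$$

Let $G$ be a standard Gumbel variable: $\mathbb P(G\le x)=\exp(-e^{-x})$.

**Theorem 1 (area law).** Let $n\to\infty$ with $\gamma^2n\to t\in[0,\infty)$. For every bounded continuous $f$,

$$4\pi n^2\int f\Big(\frac{\pi A}n-\log(c_*n)\Big)\,e^{\gamma^2A^2/4n}\,d\mu_{n,\gamma}\longrightarrow\mathbb Ef(G).$$

So the area of a random flat disk is asymptotically $\frac n\pi(\log(c_*n)+G)$, and curvature only multiplies this law by a Gaussian factor.

In the flat case, multiply lengths by $\varepsilon$, put $t=\varepsilon^2n$, and subtract the boundary counterterm $\frac t\pi\log(c_*/\varepsilon^2)$ from the area. Under $\varepsilon^{-4}\mu_{n,0}$, the limiting area measure then has Laplace transform

$$Z_{\rm flat}(t,\Lambda)=\frac1{4\pi t^2}\;t^{-\Lambda t/\pi}\;\Gamma\Big(1+\frac{\Lambda t}\pi\Big).$$

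The transform is finite exactly for $\Lambda>-\pi/t$. This identifies the critical value in prediction 1.

For $\gamma>0$, multiplying lengths by $\gamma$ gives a disk of curvature $-1$, mesh $\gamma$ and area $\gamma^2A$. The next theorem establishes predictions 2 and 3 for the partition function.

**Theorem 2 (hyperbolic partition function).** Fix $\Lambda\in\mathbb R$. Put $g=e^{2\pi\Lambda}$ and $\Lambda_0=\Lambda-\frac1{2\pi}\log(c_*/\gamma^2)$. As $\gamma\to0$ with $\gamma^2n\to t>0$,

$$\gamma^{-4}e^{-\gamma^2n\Lambda_0^2}\int e^{-\Lambda_0\gamma^2A}\,d\mu_{n,\gamma}\longrightarrow Z(t,g)=\frac g{2t}\int_{\mathbb R}e^{2\pi r-t(r^2+ge^{2\pi r})}\,dr .$$

Moreover $Z(t,g)=\int e^{-tE}\rho_g(E)\,dE$, where

$$\rho_g(E)=\frac g{4\pi}\big(e^{2\pi r_+}-e^{2\pi r_-}\big).$$

Here $r_-\le r_+$ are the real roots of $r^2+ge^{2\pi r}=E$, and $\rho_g(E)=0$ if there are none. As $\Lambda\to-\infty$ one recovers the Schwarzian partition function and density of states:

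$$\frac{Z(t,g)}g\to\frac{\sqrt\pi}2\,t^{-3/2}e^{\pi^2/t},\qquad \frac{\rho_g(E)}g\to\frac{\sinh(2\pi\sqrt E)}{2\pi}\quad(E>0).$$

The flat result also has a form that involves no discretization. Let $\mathbf e$ be a standard Brownian excursion and $\mathbf b$ an independent standard Brownian bridge. For an interval $I$, let $\Delta_I\mathbf b$ be the increment of $\mathbf b$ over $I$. Put

$$\mathcal A_\varepsilon=\int_0^\infty dy\sum_{I:\ |I|>\varepsilon}|\Delta_I\mathbf b|,$$

where $I$ runs over the components of $\{\mathbf e>y\}$.

**Theorem 3.** As $\varepsilon\to0$, $\;2\pi\mathcal A_\varepsilon+\log\varepsilon$ converges in law to $G-\mathbb EG$.

The numbers $|\Delta_I\mathbf b|$ are the lengths of the horizontal chords of Budd's conjectured limit, so $\mathcal A_\varepsilon$ is its regularized area. With their signs, they form the growth-fragmentation of [AD], which Ang [An] finds in flat JT gravity.

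**Scope.** Theorems 1 and 2 are proved for slit disks. I expect the same limits for rigid quadrangulations and for Ferrari's lattice models, but I do not prove this. Positive curvature is not treated.

**Method.** Sections 2 and 3 encode disks by trees and give a priori bounds. Section 4 contains the main step. It is inspired by the Bäcklund transformation of the Benjamin–Ono equation [N, BK] and by the integrability of Calogero hydrodynamics in a trap [AGK], but it uses no result from those papers.

## 2. Disks as labelled trees

Let $T$ be a planted plane binary tree with $n$ leaves, so that the root has degree one and there are $2n-1$ edges. Give the edges lengths $\ell_e$, and let $H$ be the height of the resulting metric tree.

Given labels $b\in\mathbb R^n$, define a *signed width* $w$ on $T$ by three rules:

- It equals $b_i$ at leaf $i$.
- It solves $\dot w=\gamma|w|$ as one moves towards the root at unit speed.
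- The two incoming values are added at each branch point.

If $T_x$ is the subtree of descendants of a point $x$, then

$$w_x=\sum_{i\in T_x}b_i+\gamma\int_{T_x}|w|.\tag{1}$$

The value $w_*(b)$ at the root is continuous and piecewise linear in $b$, with

$$e^{-\gamma H}\le\partial w_*/\partial b_i\le e^{\gamma H}.\tag{2}$$

Suppose $w_*(b)=0$, with $b$ otherwise generic. Replace each non-root edge by a rectangle whose horizontal chords have lengths $|w|$. Its leaf end is the top if $w>0$, and the bottom if $w<0$.

At a branch point, one absolute width is the sum of the other two, and the planar order specifies the gluing. The root edge has width zero. The two edges adjacent to it merge into one rectangle, with a marked point on one of its vertical sides. Collapsing horizontal chords inverts this construction. Thus slit disks with a marked point on a vertical side correspond, up to null sets, to trees with lengths on the non-root edges and labels satisfying $w_*(b)=0$.

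Let $\mathsf T_n$ be uniform among the $2^{2n-1}p_n$ planted plane binary trees, with independent exponential edge lengths of mean $1/2$. Give its leaves independent $N(0,2)$ variables $\xi_i$, and put

$$B=\sum_i\xi_i,\qquad\bar\xi_i=\xi_i-B/n.$$

For $\gamma>0$, let $X_{n,\gamma}$ be the unique $x$ with $w_*(\bar\xi-\gamma x\mathbf 1)=0$. By (1), the corresponding disk has area $nX_{n,\gamma}$. For $\gamma=0$, let $nX_{n,0}$ be the area of the disk with labels $\bar\xi$. In both cases $X_{n,\gamma}$ is independent of $B$.

**Lemma 4.** Let $L$ be twice the total length of the non-root edges of $\mathsf T_n$. For $f\ge0$,

$$\int f(A)\,e^{\gamma^2A^2/4n}\,d\mu_{n,\gamma}=p_n\sqrt{n/\pi}\;\mathbb E\big[L^{-1}f(nX_{n,\gamma})\big].$$

*Proof.* Mark a point on the vertical sides according to length measure, and compensate by a factor $L^{-1}$. The sum over trees with weight $\prod_e e^{-2\ell_e}d\ell_e$ equals $2p_n$ times the expectation over $\mathsf T_n$.

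Summing over the root cap gives the measure $\sum_i\prod_{j\ne i}db_j$ on $\{w_*=0\}$. By (2), this is the flux of the constant vector field $\mathbf 1$ through that hypersurface. Projection along $\mathbf 1$ onto $\{\sum\bar b_i=0\}$ is bijective and preserves this flux. It therefore sends the measure to $n\,d\bar b_1\cdots d\bar b_{n-1}$.

By (1), $\sum b_i=-\gamma A$, so $\sum b_i^2=\sum\bar b_i^2+\gamma^2A^2/n$. The remaining Gaussian weight is $(4\pi n)^{-1/2}$ times the law of $\bar\xi$. Multiplying the constants gives the claim. ∎

Since $L$ has the Gamma$(2n-2)$ law, $\mathbb E|2n/L-1|\to0$. So Theorem 1 follows once we prove

$$\pi X_{n,\gamma}-\log(c_*n)\Longrightarrow G.\tag{3}$$

## 3. Estimates on trees

Below, $C$ and $c$ denote positive absolute constants.

Let $D$ be the height of $\mathsf T_n$ in the graph distance. By [ADJ], $\mathbb P(D\ge x)\le Ce^{-cx^2/n}$. Given the shape of the tree, $\mathbb Ee^H\le n2^D\le4^D$. Jensen's inequality therefore gives

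$$\mathbb Ee^{\theta H}\le Ce^{C\theta^2n}\quad(0\le\theta\le1),\qquad\|H\|_p+\|D\|_p\le C_p\sqrt n.\tag{4}$$

For an edge $e$, let $T_e$ be the planted subtree with root edge $e$, and let $k_e$ be its number of leaves. A tree with a marked edge satisfying $k_e=k$ splits bijectively into a tree with $k$ leaves and a leaf-marked tree with $j=n-k+1$ leaves. The expected number of such edges is thus

$$N_k=\frac{2jp_jp_k}{p_n}\le\frac{Cn^{3/2}}{k^{3/2}j^{1/2}}.\tag{5}$$

The same bijection gives $\mathbb E\sum_eF(T_e)=\sum_kN_k\,\mathbb EF(\mathsf T_k)$. For $k\le n/2$,

$$N_k=2np_k\,(1-k/n)^{-1/2}\,(1+O(1/n)).\tag{6}$$

Let $S_e$ and $\bar S_e$ be the sums of $\xi_i$ and $\bar\xi_i$ over the leaves of $T_e$. Put

$$U=\sum_e\ell_e|S_e|,\qquad\bar U=\sum_e\ell_e|\bar S_e|=nX_{n,0}.$$

**Lemma 5.** We have $\mathbb EU=\frac n\pi\log n+O(n)$. For $K\le n$, the parts of $U$ and of $\bar U$ with $k_e\le K$ have variance at most $CnK$.

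Compare [FK] for the related functional $\sum_e\sqrt{k_e}$.

*Proof.* The mean is $\sum_kN_k\sqrt{k/\pi}$, which is evaluated by (5) and (6). For the variance we average successively over labels, lengths and shapes.

*Labels.* Both sums have squared gradient in $\xi$ at most $2\sum_{k_e\le K}\ell_ek_eH(T_e)$. This has expectation at most $C\sum_{k\le K}N_kk^{3/2}\le CnK$. The Gaussian Poincaré inequality bounds this part of the variance.

*Lengths.* The mean over labels has the form $\sum_e\ell_ef(k_e)$, with $0\le f(k)\le C\sqrt k\,1_{k\le K}$. The lengths contribute at most $C\sum_{k\le K}N_kk\le CnK$ to the variance.

*Shapes.* It suffices to prove $\operatorname{Var}\sum_e\phi(k_e)\le Cn$ whenever $|\phi|\le1$ and $\phi$ is supported in $[M,2M)$. Summing standard deviations over dyadic $M\le K$ then finishes the proof.

If $M>n/8$, the edges with $k_e\ge M$ lie on at most 8 paths from the root, and (4) applies.

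Suppose $M\le n/8$. Inside a subtree with fewer than $2M$ leaves, the edges with $k_e\ge M$ form a path. So nested pairs of edges contribute at most $C\sum_{M\le k<2M}N_k\sqrt k\le Cn$. The expected number of ordered disjoint pairs with $k$ and $l$ leaves is

$$4j(j-1)p_jp_kp_l/p_n=N_kN_l\,(1+O(M/n)),\qquad j=n-k-l+2.$$

These pairs contribute at most $C(M/n)(nM^{-1/2})^2=Cn$ to the variance. ∎

For $0<\gamma\le1/8$, put

$$s=\frac1\pi\log\frac{c_*}{\gamma^2},\qquad t_n=\gamma^2n,\qquad W_n=w_*(\xi-\gamma s\mathbf 1).$$

The shift $s$ cancels the logarithmic divergence of the area.

Given the tree and $\bar\xi$, the variable $W_n$ is an increasing function of $B$ with slope at least $e^{-\gamma H}$. Hence

$$W_n\text{ has a density bounded by }Ce^{Ct_n}/\sqrt n.\tag{7}$$

**Lemma 6.**

(a) $\mathbb E|W_n-B|\le C\sqrt n\,t_n^{1/3}e^{Ct_n}$.

(b) $X_{n,\gamma}-X_{n,0}\to0$ in probability as $t_n\to0$, uniformly in $n$.

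*Proof.* For a point $x$, let $k_x,S_x,U_x$ be the quantities above computed in $T_x$. Put $a_x=\gamma(U_x-sk_x)$ and $r_x=w_x-S_x-a_x$. By (1),

$$|r_x|\le\gamma\int_{T_x}(|r|+|a|).$$

The right side is additive at branch points. Gronwall's inequality along the edges gives, at the root,

$$|r_*|\le\gamma e^{\gamma H}\int_T|a|.\tag{8}$$

By Lemma 5, $\|U(\mathsf T_k)-sk\|_2\le Ck(1+|\log t_k|)$. Also

$$\int_e|a|\le\gamma\ell_e\big(|U(T_e)-sk_e|+\ell_e|S_e|\big).$$

Cut the tree at $e$ as in (5), and bound $H$ by the sum of the heights of the two independent parts. Hölder's inequality and (4) give

$$\mathbb E|r_*|\le C\gamma^2e^{Ct_n}\sum_kN_k\,k\,(1+|\log t_k|)\le C\sqrt n\,t_n(1+|\log t_n|)\,e^{Ct_n}.\tag{9}$$

Since $\mathbb E|a_*|\le C\sqrt{nt_n}\,(1+|\log t_n|)$, part (a) follows.

For (b), repeat the argument with $\bar\xi$ in place of $\xi$. This changes $U_x$ by at most $|B|Hk_x/n$. It therefore changes the bound (8) by at most $\gamma^2e^{\gamma H}|B|H^2$, and the new remainder $\bar r_*$ also satisfies (9). By (2),

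$$\theta\gamma n\,(X_{n,\gamma}-s)=w_*(\bar\xi-\gamma s\mathbf 1)=\gamma n\,(X_{n,0}-s)+\bar r_*$$

for some $\theta$ with $|\log\theta|\le\gamma H$. In probability, as $t_n\to0$, we have $\theta-1=O(\sqrt{t_n})$, $\;X_{n,0}-s=O(|\log t_n|)$, and $\bar r_*/(\gamma n)=O(\sqrt{t_n}\,|\log t_n|)$. This proves (b). ∎

For real $\lambda$, define

$$\Phi_n(\lambda)=\mathbb E\big[\operatorname{sgn}(W_n)\,e^{-i\gamma\lambda B}\big].$$

**Lemma 7.** If $\gamma\to0$ and both $t_n$ and $t_{n'}$ tend to $t\in(0,\infty)$, then $\Phi_n(\lambda)-\Phi_{n'}(\lambda)\to0$.

*Proof.* Say $n'=n+j$ with $0\le j=o(n)$, and fix $\delta\in(0,1)$. Walk from the root of $\mathsf T_n$, always entering the larger subtree, and the left one in a tie. Stop at the first edge $e$ with $k:=k_e\le\delta n$. Then $k>\delta n/2$, and given the rest of the tree, $T_e$ is a copy of $\mathsf T_k$. Replace it by an independent labelled copy of $\mathsf T_{k+j}$.

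In the new tree, the same walk with threshold $\delta n+j$ finds $e$. So each shape occurs with at most $p_kp_{n'}/(p_np_{k+j})=1+o(1)$ times its uniform probability. The new tree is therefore within $o(1)$ of $\mathsf T_{n'}$ in total variation.

By Lemma 6(a) and (4), the replacement changes $B$ and $W_n$ by $O(\sqrt{\delta n})$ in probability. By (7), the probability that the sign of $W_n$ changes tends to zero with $\delta$. Let $\delta\to0$. ∎

## 4. The Benjamin–Ono equation

Fix $\lambda\in[-1,1]$ and $m\ge m_0$, where $m_0$ is a sufficiently large absolute constant. We take $\gamma$ small in terms of $m$. Constants $C$ do not depend on $m$. Limits and the symbols $O,o$ refer to $\gamma\to0$ with $m$ fixed.

### 4.1 The equation

Put $\lambda_\pm=\lambda\mp\frac12$ and $z_\pm=e^{-\gamma^2(m-\lambda_\pm^2)}$. For real $\kappa$, define

$$u_\pm(\kappa)=1-\sum_{n\ge1}p_nz_\pm^n\,\mathbb E\,e^{i\kappa W_n-i\gamma\lambda_\pm B}.$$

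Write $\hat F(\kappa)=\int e^{i\kappa w}F(w)\,dw$, and define $J\hat F=\widehat{\operatorname{sgn}\cdot F}$. Up to a factor of $\pm i$, the operator $J$ is the Hilbert transform. It is self-adjoint and unitary on $L^2$, and it commutes with derivatives and dilations. Set

$$\beta=\gamma(\lambda-is/2),\qquad\psi(\kappa)=e^{-\gamma^2m-\kappa^2+2\beta\kappa}.$$

**Lemma 8.** The functions $u_\pm-1$ and $\kappa u_\pm'$ lie in the Sobolev space $H^1(\mathbb R)$. The functions $u_\pm$ and $J(u_\pm-1)$ are bounded and $C^1$. Moreover $J(\kappa u'_\pm)=\kappa Ju'_\pm$, and

$$u_\pm^2-\gamma\kappa\,Ju_\pm'=1-\psi e^{\mp\gamma\kappa}.\tag{10}$$

*Proof.* Drop the sign and write $1-u=\hat F$. By (4), (7) and $|w_*(b)|\le e^{\gamma H}\sum|b_i|$, the complex density $F$ is bounded, integrable and has a finite second moment.

We have $p_1=\frac12$, and $p_n=\frac12\sum_kp_kp_{n-k}$ for $n\ge2$. So the corresponding density for the width entering the root edge is

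$$F_0=\tfrac12(\nu+F*F),\qquad\text{where }\hat\nu=\psi e^{\mp\gamma\kappa}.$$

Flowing for an exponential time of mean $\frac12$ gives

$$F+\tfrac\gamma2(|w|F)'=F_0$$

in the sense of distributions. The Fourier transform of this equation is (10).

Both $(1+|w|)F$ and $(1+|w|)F_0$ lie in $L^2$, hence so does $(1+|w|)(|w|F)'$. Since $F$ is bounded, $|w|F$ vanishes at $0$. Therefore $(wF)'=\operatorname{sgn}(w)(|w|F)'$. Taking Fourier transforms gives the remaining claims. ∎

Equation (10) is a stationary Benjamin–Ono equation with derivation $\kappa\partial_\kappa$ and a forcing term. Define

$$\sigma=u_++u_-,\qquad v=u_+-u_-,\qquad h=Jv+2(\kappa-\beta),\qquad y_\gamma=s-\frac i\gamma Jv(0).$$

From the definitions,

$$v(0)=0,\qquad\sigma(0)^2=4(1-e^{-\gamma^2m}),\qquad h(0)=i\gamma(y_\gamma+2i\lambda).\tag{11}$$

The goal of this section is the following closed equation.

**Proposition 9.** The function $Q(y)=m+(y/2+i\lambda)^2-e^{\pi y}$ has exactly one zero $y_*(m)$ in the strip $|\operatorname{Im}y|\le1$. This zero is simple, and $y_\gamma\to y_*(m)$ as $\gamma\to0$.

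We will show that $\gamma\kappa h'\approx\sigma v$ and $\gamma\kappa\sigma'\approx hv$. These two local equations are the Bäcklund relations between $u_+$ and $u_-$, and they can be integrated explicitly.

### 4.2 Pointwise bounds

Let

$$\omega_\gamma(\kappa)=\sqrt{1-e^{-\gamma^2m-\kappa^2}}\asymp\min(1,|\kappa|+\gamma\sqrt m),\qquad\omega(\kappa)=\sqrt{1-e^{-\kappa^2}}.$$

**Lemma 10.** For all real $\kappa$,

$$|\sigma-2\omega_\gamma|\le C\gamma^{2/5}(|\kappa|+\gamma)^{3/5},\qquad\operatorname{Re}\sigma\ge\omega_\gamma/2,\tag{12}$$

$$|v|+|Jv|\le C\gamma\log(1/\gamma),\tag{13}$$

$$\Big|h-2\kappa+2\gamma\lambda-\frac{i\gamma}\pi\log m\Big|\le Cm^{-1/4}(\gamma+|\kappa|).\tag{14}$$

*Proof.* Replacing $W_n$ by $B$ turns $u_\pm$ into $(1-z_\pm e^{-(\kappa-\gamma\lambda_\pm)^2})^{1/2}$, which is within $C\gamma$ of $\omega_\gamma$. By Lemma 6(a), the replacement costs at most

$$C\sum_nn^{-3/2}\min\big(1,|\kappa|\gamma^{2/3}n^{5/6}\big)\le C\gamma^{2/5}|\kappa|^{3/5}.$$

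This proves the first bound in (12). For $|\kappa|\le1$ that bound is at most $Cm^{-1/5}\omega_\gamma$, which gives the second.

For $|\kappa|\ge1$, use $\sum_{n\ge2}p_n=\frac12$ and the convergence of $W_1$ to $N(0,2)$ in total variation. They give $\operatorname{Re}u_\pm\ge\frac12(1-e^{-1})-o(1)\ge\frac14$, uniformly in $\kappa$.

Next put $\Delta_n=z_+^ne^{-i\gamma\lambda_+B}-z_-^ne^{-i\gamma\lambda_-B}$. Then

$$Jv=-\sum_np_n\,\mathbb E\big[\operatorname{sgn}(W_n)e^{i\kappa W_n}\Delta_n\big],$$

and $v$ is the same sum without the sign. Taylor expansion gives

$$\mathbb E|\Delta_n|\le C\sqrt{t_n}\,e^{-(m-3)t_n},\qquad\mathbb E\big|\Delta_n-i\gamma Be^{-mt_n}\big|\le Ct_ne^{-(m-3)t_n}.\tag{15}$$

The first bound implies (13). For (14), make three successive replacements in the sum for $Jv$.

- Replace $\Delta_n$ by $i\gamma Be^{-mt_n}$. By (15), the error is at most $C\gamma m^{-1/2}$.
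- Replace $B\operatorname{sgn}W_n$ by $|B|$. These differ by at most $2|W_n-B|$. By Lemma 6(a), the error is at most $C\gamma m^{-1/3}$.
- Replace $e^{i\kappa W_n}$ by $1$. By Cauchy–Schwarz and $|e^{ix}-1|^2\le2|x|$, the error is at most $C\gamma|\kappa|^{1/2}\sum_nn^{-3/4}e^{-mt_n/2}\le Cm^{-1/4}\sqrt{\gamma|\kappa|}$.

Since $\mathbb E|B|=2\sqrt{n/\pi}$, what remains is

$$-\frac{i\gamma}\pi\sum_n2\sqrt{\pi n}\,p_ne^{-mt_n}=-i\gamma\Big(s-\frac{\log m}\pi+o(1)\Big),$$

by the definition of $c_*$. This proves (14). ∎

### 4.3 The Bäcklund identity

Define the defects of the two Bäcklund relations:

$$\eta=\gamma\kappa h'-\sigma v,\qquad\mathcal E=hv-\gamma\kappa\sigma'.$$

The difference and the sum of the two equations (10) are

$$\sigma v-\gamma\kappa Jv'=2\psi\sinh\gamma\kappa,\qquad\tfrac12(\sigma^2+v^2)-\gamma\kappa J\sigma'=\Sigma,\tag{16}$$

where $\Sigma=2-2\psi\cosh\gamma\kappa$. The first of these gives $\eta=2\gamma\kappa-2\psi\sinh\gamma\kappa$. Hence, uniformly in $\kappa$,

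$$\frac\eta{\gamma\kappa}=2\omega^2+O(\gamma s).\tag{17}$$

The key fact is that $\mathcal E$ solves a *linear* equation with a small source.

**Lemma 11.** The functions $\mathcal E/\kappa$ and $\mathcal E'$ lie in $L^2$, and

$$\sigma\mathcal E-\gamma\kappa J\mathcal E'=-\eta\,Jv+\mathcal R,\qquad|\mathcal R|\le C\gamma^3\kappa^2e^{-\kappa^2/2}.\tag{18}$$

*Proof.* We have $\mathcal E=vJv+2(\kappa-\beta)v-\gamma\kappa\sigma'$. The integrability claims follow from Lemma 8 and $v(0)=0$.

Convolution preserves support in a half-line. Applying this to the two parts $\frac12(1\pm J)v$ gives Cotlar's identity

$$J(vJv)=\tfrac12\big(v^2+(Jv)^2\big).$$

By Lemma 8, $J(\kappa v)'=(\kappa Jv)'$ and $J(\kappa\sigma')=\kappa J\sigma'$. Using these identities and then (16), we get

$$
\begin{aligned}
J\mathcal E'&=\Big[\tfrac12v^2+\tfrac12(Jv)^2+2(\kappa-\beta)Jv-\gamma\kappa J\sigma'\Big]'\\
&=\Big[\tfrac12h^2-\tfrac12\sigma^2-2(\kappa-\beta)^2+\Sigma\Big]'.
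\end{aligned}
$$

Multiply by $\gamma\kappa$, and note that $\gamma\kappa(hh'-\sigma\sigma')=\sigma\mathcal E+h\eta$. This gives (18) with

$$
\begin{aligned}
\mathcal R&=4(\kappa-\beta)\psi\sinh\gamma\kappa-\gamma\kappa\Sigma'\\
&=4(\kappa-\beta)\psi\,(\sinh\gamma\kappa-\gamma\kappa\cosh\gamma\kappa)+2\gamma^2\kappa\,\psi\sinh\gamma\kappa.
\end{aligned}
$$

The second line uses $\psi'=-2(\kappa-\beta)\psi$. The bound on $\mathcal R$ follows. ∎

### 4.4 The defect is negligible

Norms in this subsection are $L^2(\mathbb R)$ norms unless stated otherwise. For $a\in\{0,1\}$, define

$$M_af=\sigma f-\gamma J(\kappa f'+af)$$

on $\{f\in L^2:\kappa f'\in L^2\}$. On this domain, $\kappa\partial_\kappa+\frac12$ is the skew-adjoint generator of dilations, and it commutes with $J$. By (12) and $\omega_\gamma\ge2\gamma$,

$$\operatorname{Re}\langle M_af,f\rangle\ge\int\Big(\operatorname{Re}\sigma-\frac\gamma2\Big)|f|^2\ge\frac14\int\omega_\gamma|f|^2.$$

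Therefore

$$\|\omega_\gamma^{1/2}f\|\le4\,\|\omega_\gamma^{-1/2}M_af\|.\tag{19}$$

**Lemma 12.** We have $v/\gamma\to\omega'$ in $L^2$, and

$$\lim_{R\to0}\ \limsup_{\gamma\to0}\int_{-R}^R\frac{|\mathcal E|+|\eta|}{\gamma|\kappa|\,\omega_\gamma}\,d\kappa=0.\tag{20}$$

*Proof.* We have $\omega_\gamma\omega_\gamma'=\kappa e^{-\gamma^2m-\kappa^2}$ and $|\omega_\gamma'|+|\kappa\omega_\gamma''|\le Ce^{-\kappa^2/2}$. By (16),

$$M_0\Big(\frac v\gamma-\omega_\gamma'\Big)=\Big(\frac{2\psi\sinh\gamma\kappa}\gamma-2\omega_\gamma\omega'_\gamma\Big)+(2\omega_\gamma-\sigma)\omega_\gamma'+\gamma J(\kappa\omega_\gamma'').$$

After multiplication by $\omega_\gamma^{-1/2}$, the three terms have norms $O(\gamma^{1/2}s)$, $O(\gamma^{2/5})$ and $O(\gamma^{1/2})$. The middle bound uses (12).

By (19), the norm of $v/\gamma-\omega'_\gamma$ on $\{|\kappa|\ge\gamma^{1/2}\}$ is $O(\gamma^{2/5-1/4})$. By (13), its norm on the complement is $O(\gamma^{1/4}\log(1/\gamma))$. Since $\omega'_\gamma\to\omega'$ in $L^2$, the first claim follows.

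Now put $\chi=\mathcal E/(\gamma^2\kappa)$ and $f=-\omega J\omega'\in L^2$. By (17) and (18), $M_1\chi$ equals $-2\omega^2Jv/\gamma$ up to an error of norm $O(\gamma s)$. Since $\omega_\gamma\ge\max(\omega,\gamma)$, the first claim gives

$$\|\omega_\gamma^{-1/2}(M_1\chi-2\omega f)\|\to0.$$

Given $\epsilon>0$, choose $\phi\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\|f-\phi\|\le\epsilon$. Then

$$M_1(\chi-\phi)=(M_1\chi-2\omega f)+2\omega(f-\phi)+(2\omega-\sigma)\phi+\gamma J(\kappa\phi)'.$$

After multiplication by $\omega_\gamma^{-1/2}$, the second term has norm at most $2\epsilon$, and the other three tend to zero. By (19), $\limsup\|\omega_\gamma^{1/2}(\chi-\phi)\|\le8\epsilon$.

Take $R\le1$ so small that $\phi$ vanishes on $[-R,R]$. Since $\int_{-1}^1\omega_\gamma^{-3}\le C\gamma^{-2}$, Cauchy–Schwarz gives

$$\int_{-R}^R\frac{|\mathcal E|}{\gamma|\kappa|\omega_\gamma}=\gamma\int_{-R}^R\frac{|\chi|}{\omega_\gamma}\le C\,\|\omega_\gamma^{1/2}\chi\|_{L^2[-R,R]}\le C\epsilon+o(1).$$

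By (17), the contribution of $\eta$ to (20) is at most $CR^2+o(1)$. ∎

### 4.5 Proof of Proposition 9

On the lines $\operatorname{Im}y=\pm1$,

$$Q(x\pm i)=m+(x/2+i\lambda_\mp)^2+e^{\pi x},\tag{21}$$

which has positive real part. The real part of $Q$ is also positive far to the left in the strip. Far to the right, $Q\sim-e^{\pi y}$, whose argument increases by $2\pi$ across the strip. By the argument principle, $Q$ has exactly one zero in the strip, counted with multiplicity.

By (11) and (14),

$$|y_\gamma-\pi^{-1}\log m|\le Cm^{-1/4}.\tag{22}$$

It therefore suffices to show that every limit point $y$ of $y_\gamma$ is a zero of $Q$.

Put $\tau_\pm=\sigma\pm h$. By the definitions of $\eta$ and $\mathcal E$,

$$\gamma\kappa\,\tau_\pm'=\pm v\,\tau_\pm-\mathcal E\pm\eta.$$

By (12) and (14), $\operatorname{Re}\tau_\pm\ge\omega_\gamma/4$ for $0\le\pm\kappa\le1$. Integrate $\tau_+'/\tau_+$ over $[0,R]$ and $\tau_-'/\tau_-$ over $[-R,0]$. This gives

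$$\frac{\tau_+(R)\,\tau_-(-R)}{\sigma(0)^2-h(0)^2}=\exp\Big(\int_{-R}^R\frac v{\gamma\kappa}\,d\kappa+\epsilon_{\gamma,R}\Big),\tag{23}$$

where $\lim_{R\to0}\limsup_{\gamma\to0}|\epsilon_{\gamma,R}|=0$ by (20). We now evaluate each term.

- By (12) and (13), $\tau_\pm(\pm R)\to2\omega(R)+2R$.
- By (11), $\sigma(0)^2-h(0)^2=4\gamma^2\big(m+(y_\gamma/2+i\lambda)^2+o(1)\big)$.
- The Dirichlet integral gives $\int_{\mathbb R}v/\kappa=i\pi Jv(0)$. Hence $\int_{\mathbb R}v/(\gamma\kappa)=\pi(s-y_\gamma)$.
- By Lemma 12, $\int_{|\kappa|>R}v/(\gamma\kappa)\to I(R):=\int_{|\kappa|>R}\omega'/\kappa$.

Since $\omega'=\operatorname{sgn}\kappa+O(\kappa^2)$ near $0$, the limit

$$c'=c_*^{-1}\lim_{R\to0}\,(\omega(R)+R)^2e^{I(R)}$$

exists. It does not depend on $m$.

In (23), let $\gamma\to0$ along a sequence with $y_\gamma\to y$, and then let $R\to0$. Since $e^{\pi s}=c_*/\gamma^2$, we obtain

$$m+(y/2+i\lambda)^2=c'e^{\pi y}.$$

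This holds for every $m\ge m_0$. Letting $m\to\infty$ and using (22) shows that $c'=1$. ∎

## 5. Proof of Theorem 1

Recall that it suffices to prove (3). We first treat $t>0$.

**Step 1: inverting the Laplace transform.** Fix $\lambda\in[-1,1]$, and put

$$\Psi_n=e^{t_n\lambda_+^2}\Phi_n(\lambda_+)-e^{t_n\lambda_-^2}\Phi_n(\lambda_-).$$

By (15), $|\Psi_n|\le C\sqrt{t_n}\,e^{3t_n}$. By the definition of $y_\gamma$,

$$y_\gamma(m)=s+\frac i\gamma\sum_np_ne^{-mt_n}\Psi_n.$$

By Lemma 7 and Arzelà–Ascoli, every sequence $\gamma\to0$ has a subsequence along which $\Psi_{\lceil t/\gamma^2\rceil}$ converges locally uniformly on $(0,\infty)$ to a continuous function $\Psi(t)$. Proposition 9 and dominated convergence give, for all $m\ge m_0$,

$$y_*(m)-y_*(m+1)=\frac i{2\sqrt\pi}\int_0^\infty t^{-3/2}(1-e^{-t})\,e^{-mt}\,\Psi(t)\,dt.\tag{24}$$

By uniqueness of Laplace transforms, (24) determines $\Psi$.

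For a bounded function $P$ on $\mathbb R$, define

$$K_tP(\lambda)=\sqrt{t/\pi}\int_{\mathbb R}e^{-t(x/2+i\lambda)^2}P(x)\,dx.$$

Put $P^t(x)=\exp(-te^{\pi x})$. We claim that (24) is solved by

$$\Psi^*(t)=K_tP^t(\lambda+\tfrac12)-K_tP^t(\lambda-\tfrac12).$$

Indeed, by (21),

$$e^{-mt}\Psi^*(t)=\sqrt{t/\pi}\int_{\mathbb R}\big(e^{-tQ(x+i)}-e^{-tQ(x-i)}\big)\,dx.$$

The functions $1/\operatorname{Re}Q(x\pm i)$ are integrable. Fubini's theorem and the residue theorem therefore give

$$\frac i{2\sqrt\pi}\int_0^\infty t^{-1/2}e^{-mt}\Psi^*(t)\,dt=\frac i{2\pi}\int_{\mathbb R}\Big(\frac1{Q(x+i)}-\frac1{Q(x-i)}\Big)dx=\frac1{Q'(y_*)}=-\frac{dy_*}{dm}.$$

Integrating over $[m,m+1]$ gives (24) for $\Psi^*$. Hence $\Psi_n\to\Psi^*(t)$ whenever $\gamma\to0$ and $t_n\to t>0$.

**Step 2: inverting the transform in $\lambda$.** Let $P_n(x)=\mathbb P(X_{n,\gamma}<s-x)$. By monotonicity of $w_*$, we have $W_n<0$ exactly when $X_{n,\gamma}<s-B/(\gamma n)$. The variable $B/(\gamma n)$ is $N(0,2/t_n)$ and is independent of $X_{n,\gamma}$. It follows that $e^{t_n\lambda^2}\Phi_n(\lambda)=1-K_{t_n}P_n(\lambda)$, and so

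$$\Psi_n=K_{t_n}P_n(\lambda+\tfrac12)-K_{t_n}P_n(\lambda-\tfrac12).$$

Let $P$ be any subsequential pointwise limit of the monotone functions $P_n$, and put $\Theta=K_t(P-P^t)$. This function is entire, and $|\Theta(\lambda)|\le2e^{t(\operatorname{Re}\lambda)^2}$.

By Step 1, $\Theta(\lambda+\frac12)=\Theta(\lambda-\frac12)$ on $[-1,1]$, hence on all of $\mathbb C$. So $\Theta$ is periodic and therefore bounded. By Liouville's theorem it is constant.

Gaussian convolution is injective on bounded functions, so $P-P^t$ is almost everywhere constant. The constant is zero, because $0\le P\le1$ and $P^t$ has range $(0,1)$. Thus

$$\mathbb P(X_{n,\gamma}<s-x)\to\exp(-te^{\pi x})\qquad\text{for every }x.$$

Since $\pi s-\log(c_*n)=-\log t_n$, this is (3).

**Step 3: the case $t=0$.** For $\delta>0$, compare $X_{n,0}$ with $X_{n,\sqrt{\delta/n}}$. The latter satisfies (3), with a limit that does not depend on $\delta$. Letting $\delta\to0$ in Lemma 6(b) proves (3) for $\gamma=0$. The same lemma then proves it whenever $\gamma^2n\to0$. ∎

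## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Put $x=\pi A/n-\log(c_*n)$ and $r=-\Lambda_0-A/(2n)$. Then $e^{-x}=t_nge^{2\pi r}$, and

$$e^{-t_n\Lambda_0^2-\Lambda_0\gamma^2A}=e^{-t_nr^2}\,e^{\gamma^2A^2/4n}.$$

As a function of $x$, the factor $e^{-t_nr^2}$ is bounded and continuous, and it converges uniformly as $t_n\to t$. So Theorem 1 applies. When $x$ is Gumbel, $r$ has density $2\pi tg\,e^{2\pi r}\exp(-tge^{2\pi r})$. Also $\gamma^{-4}/(4\pi n^2)\to1/(4\pi t^2)$. This gives the formula for $Z$.

To obtain $\rho_g$, write $t^{-1}e^{-tV}=\int_V^\infty e^{-tE}dE$ for the convex function $V(r)=r^2+ge^{2\pi r}$, and integrate over $r$ first. As $g\to0$, we have $r_\pm\to\pm\sqrt E$, and $Z/g$ increases to $\frac1{2t}\int e^{2\pi r-tr^2}dr$. These give the two stated limits. ∎

**Proof of Theorem 3.** Let $\mathbf e_n$ be the piecewise linear function on $[0,1]$ with the following values:

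- zero at $0$ and $1$;
- the height of leaf $i$ of $\mathsf T_n$ at $(i-\frac12)/n$;
- the height of the branch point between leaves $i$ and $i+1$ at $i/n$.

Let $\mathbf b_n$ interpolate the partial sums of $\bar\xi$.

By Aldous's theorem [Al], the contour of the tree with unit edge lengths, divided by $2\sqrt{2n}$, converges to $\mathbf e$. The first $j$ contour steps visit $j/4+O(D)$ leaves. By a Chernoff bound, with high probability every vertex has height equal to half its graph depth, up to $o(\sqrt n)$. Hence $(\mathbf e_n,\mathbf b_n)/\sqrt{2n}\Rightarrow(\mathbf e,\mathbf b)$ in the uniform topology. We may assume that the convergence is almost sure.

Let $I(x,y)$ be the component of $\{\mathbf e>y\}$ containing $x$. Then

$$\mathcal A_\varepsilon=\int_0^1dx\int_0^{\mathbf e(x)}dy\;\frac{|\Delta_{I(x,y)}\mathbf b|}{|I(x,y)|}\,1_{|I(x,y)|>\varepsilon}.$$

For almost every $(x,y)$, the level $y$ is not a local minimum value of $\mathbf e$, and $|I(x,y)|\ne\varepsilon$. At such points the discrete intervals converge. Bounded convergence gives

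$$\frac1{2n}\sum_{k_e>\varepsilon n}\ell_e|\bar S_e|\Longrightarrow\mathcal A_\varepsilon.$$

By (6), for $\varepsilon\le\frac12$ the remaining part of $\bar U$ has mean

$$\sum_{k\le\varepsilon n}N_k\sqrt{k(1-k/n)/\pi}=\frac n\pi\big(\log(c_*\varepsilon n)+\mathbb EG+o(1)\big),$$

because $\mathbb EG$ is Euler's constant. By Lemma 5, its variance is at most $C\varepsilon n^2$.

Finally, (3) says that $\pi\bar U/n-\log(c_*n)\Rightarrow G$. So the laws of $2\pi\mathcal A_\varepsilon+\log\varepsilon+\mathbb EG$ and $G$ are within $C\sqrt\varepsilon$ in the bounded Lipschitz distance. ∎
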